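\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\widetilde c}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Pathwise limits for $k$-unary CRNs]{Sharp Pathwise Limits for Stochastic Chemical Reaction Networks with a Hierarchy of Timescales}
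\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic chemical reaction networks with complexes $k_iS_i$ and external input rates of order $N$. Laurence and Robert proved an averaging principle for them, in which the fast species are described by their occupation measure. We prove that the sample paths of all species converge uniformly, and we determine the size of the error. For arbitrary initial states and time horizons, the maximal relative entropy between the number of molecules of a species and its deterministic approximation is equivalent to the logarithm of the horizon, measured on the timescale of this species, whenever this tends to infinity. In particular, the approximation of $S_i$ is valid up to time $T_N$ if and only if $\log T_N=o(N^{1/k_i})$. For polynomial horizons and initial states of size $O(N)$, the recentered maximal error has a Gumbel limit. The proofs enclose the network between two Markov processes whose distributions have a product form at every time.
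\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a stochastic chemical reaction network (CRN) with mass action kinetics, the reaction rates are polynomials in the numbers of molecules. When their degrees differ, the species evolve on different timescales. The standard limit theorem is then an averaging principle, which gives the paths of the slow species and the occupation measure of the fast ones. An occupation measure does not record short excursions. It therefore leaves open whether a fast species stays close to its equilibrium, how close, and for how long. We answer these questions for a class of networks with any number of timescales.

\subsection{$k$-Unary Chemical Reaction Networks}
These networks were introduced by Laurence and Robert~\cite{LR}. They have $n$ species, and their reactions are
\[
k_iS_i\xrightharpoonup{\kappa_{ij}}k_jS_j,\qquad
k_iS_i\xrightharpoonup{\kappa_{i0}}\emptyset,\qquad
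\emptyset\xrightharpoonup{N\kappa_{0i}}k_iS_i,
\]
where $N$ is large. The number $X_i^N(t)$ of molecules of $S_i$ is of order $N^{1/k_i}$, and it relaxes in a time of order $N^{1/k_i-1}$. The species is \emph{slow} if $k_i=1$ and \emph{fast} otherwise.

The main theorem of~\cite{LR} assumes that each $X_i^N(0)/N^{1/k_i}$ has a positive limit. It states that, on bounded time intervals, $(X_i^N(t)/N^{1/k_i})$ converges to a deterministic function $(\ell_i(t))$, uniformly for the slow species and in the sense of occupation measures for the fast species. Uniform convergence of a fast species is obtained there for $n=1$.

\subsection{The Error in the Averaging Principle}
We measure the distance from $X_i^N(t)$ to its deterministic approximation $c_i^N(t)\approx N^{1/k_i}\ell_i(t)$ with the relative entropy
\[
H(x|c)=x\log(x/c)-x+c,
\]
which is close to $(x-c)^2/(2c)$ for $x$ near $c$. If $\gamma_i^N(t)$ is the relaxation rate of $S_i$, our main result is that
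\[
\sup_{\eta\le t\le T_N}H\left(X_i^N(t)\,\middle|\,c_i^N(t)\right)\sim\log\int_\eta^{T_N}\gamma_i^N(t)\diff t
\]
in probability, for any $\eta>0$, whenever the integral tends to infinity. There is no assumption on the initial states and no upper bound on $T_N$. This gives the uniform convergence of all species, its exact rate, and the exact range of horizons on which it holds. The range depends on the species: $S_i$ remains close to $c_i^N$ long after the faster species have begun to make macroscopic excursions. We also find the limiting distribution of the error on polynomial horizons.

\subsection{Literature}
The closest work is~\cite{LR}, and we know of no later improvement of its main theorem. General averaging principles are given by Kurtz~\cite{Kurtz} and Kang and Kurtz~\cite{KK}. Central limit theorems for the slow variables are proved by Kang, Kurtz and Popovic~\cite{KKP} for two or three timescales, and by Enger and Pfaffelhuber~\cite{EP}. For diffusions with two timescales, Berglund and Gentz~\cite{BG} show that sample paths concentrate near the slow manifold. The normalization in our Gumbel limit is the one found by Darling and Erd\H{o}s~\cite{DE} and Pickands~\cite{Pickands} for Gaussian processes of Ornstein--Uhlenbeck type.

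Several of our tools are classical. A $k$-unary CRN is an open zero-range process, so it has a product-form equilibrium~\cite{Kelly,ACK} and a monotone coupling~\cite{Andjel}. Products of Poisson distributions are preserved in time by linear networks~\cite{MW}, and by nonlinear CRNs only under the restrictive condition of Anderson, Schnoerr and Yuan~\cite{ASY}. De Masi and Olla~\cite{DO} use time-dependent product measures as reference measures in quasi-static limits. We add births or deaths to the network so that such measures become its exact distributions, and we arrange that the added transitions all have the same sign. The elimination of faster species by harmonic functions follows~\cite{KKP,CW}. Lemma~\ref{LemOne}(b) is a variance bound of the type of Cacoullos~\cite{Cacoullos}, and Lemma~\ref{LemVar} is a time-dependent form of the bound of Kipnis and Varadhan~\cite{KV}.

\subsection{Outline of the Paper}
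The results are stated in Section~\ref{SecModel}. The proof has four steps.
\begin{enumerate}
\item Section~\ref{SecOne} gives estimates for the equilibrium of a single species.
\item Section~\ref{SecUnif} constructs two processes with product-form distributions which enclose the CRN at all times $t\ge\eta$.
\item Section~\ref{SecExt} determines the extremes of these processes.
\item Section~\ref{SecGen} transfers the results to the CRN and treats the fluctuations of the slow species.
\end{enumerate}

\section{Stochastic Model}\label{SecModel}

\subsection{The Network}
Let $I=\{0,\dots,n\}$ and $I^*=I\setminus\{0\}$. The index $0$ stands for $\emptyset$. We are given integers $k_j\ge1$, $j\in I^*$, with $k_0=0$, and rates $\kappa_{jl}\ge0$, $j,l\in I$, with $\kappa_{jj}=0$. The Markov process on $I$ with these rates is called the \emph{routing chain}. As in~\cite{LR}, it is assumed to be irreducible.

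The state $X(t)=X^N(t)\in\N^n$ starts from a deterministic point $x^N$. We write $X_j=a_j+k_jY_j$, where $a_j\in\{0,\dots,k_j-1\}$ does not change with time, and we set
\[
g_j(m)=(a_j+k_jm)^{(k_j)},\quad j\in I^*,\qquad g_0\equiv N,
\]
with $x^{(k)}=x(x-1)\cdots(x-k+1)$. By the law of mass action, $Y$ jumps by $e_l-e_j$ at rate $\kappa_{jl}g_j(Y_j)$, where $e_j$ is the $j$th unit vector and $e_0=0$.

\subsection{Notations}
The sets of slow and fast species are $\cS=\{j:k_j=1\}$ and $\cF=\{j:k_j\ge2\}$. For $j,l\in I^*$, we write $j\preceq l$ if $j=l$ or if the routing chain can go from $j$ to $l$ without visiting $0$. For functions $f$ and $v$ on $I$, let
\[
\kappa_j^+=\sum_{l\in I}\kappa_{jl},\qquad
(Rf)_j=\sum_{l\in I}\kappa_{jl}(f_l-f_j),\qquad
\Phi_j(v)=\sum_{l\in I}v_l\kappa_{lj}-\kappa_j^+v_j .
\]
Note that $\sum_jf_j\Phi_j(v)=\sum_jv_j(Rf)_j$.

For $j\in I$, $h_j=(h_{jl},l\in\cS)$ is the row vector of the probabilities that the routing chain started at $j$ is at $l$ when it first belongs to $\cS\cup\{0\}$. Thus $h_0=0$, $h_j$ is a unit vector for $j\in\cS$, and $(Rh)_j=0$ for $j\in\cF$. The matrix $Q$ with rows $(Rh)_j$, $j\in\cS$, is the generator of the routing chain observed on $\cS$ and killed at $0$. In particular $e^{tQ}$ decays exponentially.

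A time $\eta>0$ is fixed throughout. Constants, denoted by $C$ or implicit in $O(\cdot)$, may depend on the network and on $\eta$. They do not depend on $N$, on time, or on the initial state. The index $N$ is often omitted.

\subsection{Stochastic Differential Equations}
With independent Poisson processes $\mathcal P_{jl}$ of unit intensity on $\R_+^2$,
\begin{equation}\label{SDE}
\diff Y(t)=\sum_{j,l\in I}(e_l-e_j)\,\mathcal P_{jl}\bigl((0,\kappa_{jl}g_j(Y_j(t-))),\diff t\bigr).
\end{equation}
The sum of the coordinates increases only at external arrivals, so all moments are finite. If $f_0=0$, then
\begin{equation}\label{Mart}
\sum_jf_j(Y_j(t)-Y_j(0))-\int_0^t\sum_{j\in I}(Rf)_j\,g_j(Y_j(s))\diff s
\end{equation}
is a martingale with bracket $\int_0^t\sum_{j,l}\kappa_{jl}g_j(Y_j(s))(f_l-f_j)^2\diff s$.

Let $A\subset I^*$, and let $\partial A$ be the set of $j\in I\setminus A$ with $\kappa_{jl}>0$ for some $l\in A$. Take for $f_j$ the mean exit time from $A$ of the routing chain started at $j$. Then $Rf=-1$ on $A$ and $Rf=0$ outside $A\cup\partial A$, so that
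\begin{equation}\label{Occ}
\E\int_0^t\sum_{j\in A}g_j(Y_j(s))\diff s\le C\sum_{j\in A}Y_j(0)+C\,\E\int_0^t\sum_{j\in\partial A}g_j(Y_j(s))\diff s .
\end{equation}

\subsection{The Deterministic Flows}
\begin{definition}
The function $z(t)=(z_j(t),j\in I)$ is the solution of
\begin{equation}\label{Flow}
z_0\equiv N,\qquad \dot z_j=\Phi_j(z)\ \ (j\in\cS),\qquad 0=\Phi_j(z)\ \ (j\in\cF),
\end{equation}
with $z_\cS(0)=\sum_jY_j(0)h_j$. For $j\in I^*$, we set $c_j(t)=z_j(t)^{1/k_j}$.
\end{definition}
The initial condition sends the content of the fast species to the slow species or to the sink. Since the routing chain leaves $\cF$, the last equations of~\eqref{Flow} give $z_\cF$ as a linear function of $(N,z_\cS)$ with nonnegative coefficients. Moreover,
\begin{equation}\label{Red}
\dot z_\cS=\sum_jh_j\Phi_j(z)=N(Rh)_0+z_\cS Q .
\end{equation}
If $z_\cS(0)/N$ converges, then $c_j(t)/N^{1/k_j}$ converges uniformly on $\R_+$ to a limit $\ell_j(t)$. Under the assumptions of~\cite{LR}, this is the limit obtained there.

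\begin{lemma}\label{LemFlow}
For $t\ge\eta/3$ and $j,l\in I^*$,
\[
|\dot z_j(t)|\le Cz_j(t),\qquad N\le Cz_j(t),\qquad z_j(t)\le Cz_l(t)\ \text{ if } j\preceq l .
\]
If $\|x^N\|=O(N)$, then also $z_j(t)=O(N)$ and $\dot z_j(t)=O(e^{-\theta t}z_j(t))$ for all small $\theta>0$.
\end{lemma}
\begin{proof}
By~\eqref{Red}, $(N,z_\cS(t))=(N,z_\cS(0))e^{t\widehat Q}$ for a matrix $\widehat Q$ with nonnegative off-diagonal entries. Each entry of $e^{t\widehat Q}$ is either identically zero or positive for all $t>0$. Hence $|\widehat Qe^{\eta\widehat Q/3}|\le Ce^{\eta\widehat Q/3}$ entrywise. Multiplying on the left by $(N,z_\cS(t-\eta/3))$ gives the first inequality on $\cS$, and therefore on $\cF$. Now~\eqref{Flow} gives $\kappa_{jl}z_j\le\kappa_l^+z_l+|\dot z_l|\le Cz_l$ for $j\in I$ and $l\in I^*$. The other two inequalities follow along paths. The last assertion comes from the decay of $e^{tQ}$.
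\end{proof}

\subsection{Timescales}
Fix $i\in I^*$. Let $p_j$ be the probability that the routing chain started at $j$ visits $i$ before any state $l\ne i$ with $k_l\le k_i$. The quantity $\overline\kappa_i=-(Rp)_i>0$ is the rate at which the chain leaves $i$, not counting returns through faster species. For $T_N\ge2\eta$, define
\[
\gamma_i(t)=k_i^2\,\overline\kappa_i\,z_i(t)^{1-1/k_i},\qquad
\Theta_N=\int_\eta^{T_N}\gamma_i(t)\diff t .
\]
If $i$ is fast, then $\Theta_N\to\infty$. If $i$ is slow, then $\Theta_N=\overline\kappa_i(T_N-\eta)$.

\subsection{The Convergence Results}
The maximal error for the species $i$ is
\[
H_N^*=\sup_{\eta\le t\le T_N}H\left(X_i^N(t)\,\middle|\,c_i^N(t)\right).
\]

\begin{theorem}\label{Main}
Let $i\in I^*$, let $(x^N)$ be any sequence of initial states, and let $(T_N)$ be any sequence in $[2\eta,\infty)$.
\begin{enumerate}
\item[(a)] If $\Theta_N\to\infty$, then $H_N^*/\log\Theta_N$ converges to $1$ in probability. If $(\Theta_N)$ is bounded, then $(H_N^*)$ is tight.
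\item[(b)] If $\Theta_N\to\infty$, $\|x^N\|=O(N)$ and $\log T_N=O(\log N)$, then, for $y\in\R$,
\[
\lim_{N\to\infty}\P\left(H_N^*\le\log\Theta_N+\tfrac12\log\log\Theta_N+y\right)=\exp\left(-\frac{2}{\sqrt\pi}e^{-y}\right).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Assume that $z_\cS(0)/N$ converges, which is no restriction if $\cS=\emptyset$. The following convergences are in probability.
\begin{enumerate}
\item[(a)] For $i\in I^*$,
\[
\sup_{\eta\le t\le T_N}\left|\frac{X_i^N(t)}{N^{1/k_i}}-\ell_i(t)\right|\longrightarrow0
\quad\text{if and only if}\quad \log T_N=o\bigl(N^{1/k_i}\bigr).
\]
\item[(b)] For $i\in\cF$ and a fixed $T\ge2\eta$,
\[
\sup_{\eta\le t\le T}\frac{|X_i^N(t)-c_i^N(t)|}{\sqrt{c_i^N(t)\log N}}\longrightarrow\sqrt{2\left(1-\frac1{k_i}\right)} .
\]
\item[(c)] If $x^N_\cF=o(N)$, then $X_\cS^N/N\to\ell_\cS$ uniformly on $[0,T]$ for every $T$.
\end{enumerate}
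\end{corollary}
Since $\eta$ is arbitrary, (a) and (c) contain the main theorem of~\cite{LR}. Under the initial condition of that theorem, $\eta$ can even be replaced by a polynomially small time, see Proposition~\ref{PropShort}.

For slow species on a bounded interval, the error is Gaussian, with a bias created by the species with $k_j=2$. Define the matrices
\[
\Sigma_j=\operatorname{diag}(h_j)-h_j^{\top}h_j,\qquad
\Gamma_j=\sum_{l\in I}\kappa_{jl}\left(\Sigma_l+(h_l-h_j)^{\top}(h_l-h_j)\right).
\]

\begin{theorem}\label{CLT}
If $x^N/N\to\alpha\in\R_+^n$, then $(X_\cS^N-z_\cS^N)/\sqrt N$ converges in distribution, for the uniform norm on $[\eta,T]$, to
\[
(G-B_\infty)(t)+\int_0^t(G-B_\infty)(s)\,Qe^{(t-s)Q}\diff s .
\]
Here $B_\infty(t)=\frac12\sum_{j:k_j=2}\ell_j(t)h_j$, and $G$ is a continuous centered Gaussian process with independent increments, whose covariance at time $t$ is
\begin{equation}\label{Covar}
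\sum_{j\in\cF}\frac{\alpha_j}{k_j}\Sigma_j+\int_0^t\Bigl(\Gamma_0+\sum_{j\in\cS}\ell_j(s)\Gamma_j\Bigr)\diff s .
\end{equation}
\end{theorem}
For horizons larger than polynomial, or initial states larger than $O(N)$, we prove only the first-order result of Theorem~\ref{Main}(a).

\section{The Equilibrium of a Single Species}\label{SecOne}

Fix $0\le a<k$ and $g(m)=(a+km)^{(k)}$. For $m\ge1$, one of the $k$ factors of $g(m)$ is $km$, and all of them are increasing and at least $m$. Hence $g(m)/m$ is nondecreasing, and
\begin{equation}\label{Convex}
g(m)\ge m^k,\qquad g(m)-g(m')\ge(m-m')m^{k-1},\quad 0\le m'\le m .
\end{equation}
For $\zeta>0$, let $\nu_\zeta$ be the probability distribution on $\N$ such that
\[
g(m+1)\nu_\zeta(m+1)=\zeta\nu_\zeta(m).
\]
In this section $Y$ has distribution $\nu_\zeta$ and mean $\rho$, and $c=\zeta^{1/k}$. Then $X=a+kY$ is a Poisson variable with parameter $c$, conditioned to be congruent to $a$ modulo $k$. We write $\nabla f(m)=f(m+1)-f(m)$ and
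\[
\tau_\zeta(m)=\Cov(Y,\ind{Y>m})/\nu_\zeta(m).
\]

\begin{lemma}\label{LemOne}
The following hold for bounded $f$, and \textup{(a)} also holds for $f\ge0$.
\begin{enumerate}
\item[(a)] $\E[g(Y)f(Y-1)]=\zeta\,\E f(Y)$.
\item[(b)] $\Cov(Y,f(Y))=\E[\tau_\zeta(Y)\nabla f(Y)]$ and $\Var f(Y)\le\E[\tau_\zeta(Y)(\nabla f(Y))^2]$.
\item[(c)] $0\le\tau_\zeta\le\rho\le c$, and $\tau_\zeta\equiv\zeta$ if $k=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (a) is the definition of $\nu_\zeta$. For (b), write $f(Y)=f(0)+\sum_m\nabla f(m)\ind{Y>m}$. The symmetric matrix $\Cov(\ind{Y>m},\ind{Y>m'})$ has nonnegative entries, and its $m$th row has sum $\tau_\zeta(m)\nu_\zeta(m)$. This gives the identity, the inequality by Cauchy--Schwarz, and $\tau_\zeta\ge0$.

The distribution $\nu^*(m)=(m+1)\nu_\zeta(m+1)/\rho$ has density $\zeta(m+1)/(\rho g(m+1))$ with respect to $\nu_\zeta$. This density is nonincreasing, so $\nu^*([m,\infty))\le\nu_\zeta([m,\infty))$. In other words $\E[Y\ind{Y>m}]\le\rho\P(Y\ge m)$, which is $\tau_\zeta(m)\le\rho$. For $k=1$ there is equality, and $\rho=\zeta$. Finally, $\rho^k\le\E g(Y)=\zeta$.
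\end{proof}

The bound $H(x|c)\ge(x-c)^2/(2\max(x,c))$ implies
\begin{equation}\label{Dev}
|x-c|\le\sqrt{2cH(x|c)}+2H(x|c).
\end{equation}

\begin{lemma}\label{LemTail}
The following hold for large $c$, $q\ge1$, $\lambda\ge0$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] $|\E X-c|\le C$ and $\|g(Y)-\zeta\|_q\le C_q\zeta^{1-1/(2k)}$.
\item[(b)] $\P(H(X|c)\ge\lambda)\le Ce^{-\lambda}$.
\item[(c)] $\P(X=x)\sim k(2\pi x)^{-1/2}e^{-H(x|c)}$ as $x,c\to\infty$ with $x\equiv a$ modulo $k$.
\item[(d)] $\P(X\ge c,\ H(X|c)\ge\lambda)\ge e^{-\lambda/\alpha}/C_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi_a$ be the probability of the conditioning event. Summing over the $k$th roots of unity gives $\pi_a=1/k+O(e^{-c/C})$, and $\E X=c\,\pi_{a-1}/\pi_a$. Then (a), (b) and (c) follow from the moment bounds, the Chernoff bound and Stirling's formula for the Poisson distribution.

For (d), let $x_0=cs$, $s\ge1$, satisfy $H(x_0|c)=\lambda$. We have $s\le C(1+\lambda)$ and $s\log^2s\le C(1+\log s)H(s|1)$. Hence, for $x\in[x_0,x_0+k\sqrt{x_0}]$,
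\[
H(x|c)\le\lambda+k\sqrt{x_0}\log s+k^2/2\le\lambda+C\sqrt{\lambda\log(2+\lambda)}+C .
\]
This interval contains at least $\lfloor\sqrt{x_0}\rfloor$ values of $X$, and (c) concludes the proof.
\end{proof}

For the species $j$, these objects are written $\nu_{j,\zeta}$ and $\tau_{j,\zeta}$.

\section{Uniform Estimates}\label{SecUnif}

Since the routing chain killed at $0$ is transient, there is a vector $b$ with $b_0=0$, $b_j>0$ and $\Phi_j(b)=-1$ for $j\in I^*$. Set $\psi(t)=e^{-\theta t}$. For general initial states we take $\theta=0$. When $\|x^N\|=O(N)$, we may also take a small $\theta\in(0,1/(4\max b_j)]$, and the constants then depend on the bound on $\|x^N\|/N$. In both cases $|\dot z_j|\le C\psi z_j$ for $t\ge\eta/3$. For $K>0$, define
\[
r_j=\sqrt{b_jz_j},\qquad \zeta_j^\pm=z_j\pm K\psi r_j,\qquad
\mu_t^\pm=\bigotimes_{j\in I^*}\nu_{j,\zeta_j^\pm(t)} .
\]

\begin{theorem}\label{Sandwich}
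For $\eps>0$, there exist $K$ and $N_0$ with the following property. For $N\ge N_0$ and every initial state, $Y$ can be coupled with two Markov processes $Z^-$ and $Z^+$ such that $Z^\pm(t)$ has distribution $\mu_t^\pm$ for all $t\ge\eta$, and
\[
\P\left(Z^-(t)\le Y(t)\le Z^+(t)\ \text{ for all }t\ge\eta\right)\ge1-\eps .
\]
\end{theorem}
The inequalities are coordinatewise. We first construct $Z^\pm$. We then control the CRN at an early time, and finally show that the three processes become ordered.

\subsection{Processes with Product-Form Distributions}
For $j\in I^*$, $m\in\N$ and $\zeta=\zeta^\pm(t)$, let
\[
\beta_j^\pm(t,m)=\frac{\dot\zeta_j}{\zeta_j}\,\tau_{j,\zeta_j}(m)-\Phi_j(\zeta).
\]

\begin{proposition}\label{PropSign}
If $K$ is large enough and $N\ge N_0(K)$, then, for $t\ge\eta/3$,
\[
0\le\pm\beta_j^\pm(t,m)\le CK\psi(t)\sqrt{z_j(t)} .
\]
\end{proposition}
\begin{proof}
For $l\in I$, we have $2r_l\le z_l\sqrt{b_j/z_j}+b_l\sqrt{z_j/b_j}$, with equality for $l=j$. With~\eqref{Flow}, this gives
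\[
\Phi_j(r)\le\tfrac12\sqrt{b_j/z_j}\,\Phi_j(z)+\tfrac12\sqrt{z_j/b_j}\,\Phi_j(b)=\ind{j\in\cS}\dot r_j-\tfrac12\sqrt{z_j/b_j}.
\]
The quantity $\sigma_j=\ind{j\in\cS}\frac{\diff}{\diff t}(\psi r_j)-\psi\Phi_j(r)$ therefore satisfies
\[
\tfrac14\psi\sqrt{z_j/b_j}\le\sigma_j\le C\psi\sqrt{z_j},
\]
where the upper bound uses $-\Phi_j(r)\le\kappa_j^+r_j$ and $|\dot r_j|\le Cr_j$.

For $j\in\cS$, Lemma~\ref{LemOne}(c) gives $\beta_j^\pm=\pm K\sigma_j$. For $j\in\cF$, we have $\beta_j^\pm=\pm K\sigma_j+\dot\zeta_j\tau_{j,\zeta_j}/\zeta_j$. If $N\ge N_0(K)$, then $z_j/2\le\zeta_j\le2z_j$ and $|\dot\zeta_j|\le C\psi z_j$, with $C$ independent of $K$. Since $\tau_{j,\zeta_j}\le\zeta_j^{1/k_j}\le\sqrt{\zeta_j}$, the last term is at most $C\psi\sqrt{z_j}$ in absolute value. It is dominated by $K\sigma_j$ when $K$ is large.
\end{proof}

Let $t_0\in[\eta/3,\eta/2]$ be deterministic. The process $Z^\pm$ starts at time $t_0$ with distribution $\mu_{t_0}^\pm$. It has the transitions of $Y$ and the following \emph{additional transitions}:
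\begin{itemize}
\item $Z_j^+$ jumps from $m$ to $m+1$ at rate $\beta_j^+(t,m)$;
\item $Z_j^-$ jumps from $m+1$ to $m$ at rate $-\beta_j^-(t,m)\,g_j(m+1)/\zeta_j^-(t)$.
\end{itemize}

\begin{proposition}\label{PropProd}
For $t\ge t_0$, the distribution of $Z^\pm(t)$ is $\mu_t^\pm$.
\end{proposition}
\begin{proof}
We drop the signs. Let $f$ have finite support, and let $\nabla_jf(y)=f(y+e_j)-f(y)$, so that $\nabla_0f=0$. By Lemma~\ref{LemOne}(b),
\[
\frac{\diff}{\diff t}\mu_t(f)=\sum_{j\in I^*}\frac{\dot\zeta_j}{\zeta_j}\Cov_{\mu_t}(y_j,f)=\sum_{j\in I^*}\frac{\dot\zeta_j}{\zeta_j}\,\mu_t\bigl(\tau_{j,\zeta_j}(y_j)\nabla_jf\bigr).
\]
Now integrate the generator applied to $f$ against $\mu_t$. By Lemma~\ref{LemOne}(a), the reactions contribute
\[
\sum_{j,l\in I}\zeta_j\kappa_{jl}\,\mu_t(\nabla_lf-\nabla_jf)=\sum_{j\in I^*}\Phi_j(\zeta)\mu_t(\nabla_jf),
\]
and the additional transitions contribute $\sum_j\mu_t(\beta_j(t,y_j)\nabla_jf)$ for either sign. Hence $(\mu_t)$ solves the forward equation. The total birth rate is bounded on bounded time intervals, so there is no explosion. The minimal solution is then a probability distribution, and it coincides with $\mu_t$.
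\end{proof}

\subsection{The Initial Layer}
Let $M$ be the vector martingale~\eqref{Mart} for $f=h$, and let $B=\sum_{j\in\cF}Y_jh_j$. Subtracting~\eqref{Red} gives $Y_\cS-z_\cS=M-B+\int_0^\cdot(Y_\cS-z_\cS)Q\diff s$, that is,
\begin{equation}\label{Duhamel}
Y_\cS(t)-z_\cS(t)=(M-B)(t)+\int_0^t(M-B)(s)\,Qe^{(t-s)Q}\diff s .
\end{equation}

\begin{lemma}\label{LemInit}
There is a deterministic $t_0\in[\eta/3,\eta/2]$, depending on $N$ and $x^N$, such that, for all $l\in\cS$,
\[
\E|Y_l(t_0)-z_l(t_0)|+\sum_{j\in\cF,\,j\preceq l}\E Y_j(t_0)\le C\sqrt{z_l(t_0)} .
\]
\end{lemma}
\begin{proof}
Let $A=\{j:j\preceq l\}$ and $m_l=N+\sum_{j\in A}Y_j(0)$. For $j\in A$, there is a slow $l'\preceq l$ with $h_{jl'}>0$, and $z_{l'}(t)\ge e^{-\kappa_{l'}^+t}h_{jl'}Y_j(0)$. By Lemma~\ref{LemFlow}, $m_l\le Cz_l(t)$ on $[\eta/3,\eta]$.

Since $\partial A=\{0\}$, Relation~\eqref{Occ} gives $\E\int_0^\eta g_j(Y_j)\diff s\le Cm_l$ for $j\in A$. For $j\in A\cap\cF$ we have $g_j(m)\ge m^2$, hence $\E\int_0^\eta Y_j\diff s\le C\sqrt{m_l}$.

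The $l$th coordinate of~\eqref{Duhamel} involves only $M_{l'}$ and $B_{l'}$ with $l'\preceq l$. Such a $B_{l'}$ involves only species of $A\cap\cF$. The bracket of $M_{l'}$ involves only reactions with source in $A\cup\{0\}$, so $\E M_{l'}(t)^2\le Cm_l$ for $t\le\eta$.

Thus the left-hand side of the lemma, as a function of $t_0$, has an integral over $[0,\eta]$ of at most $C\sqrt{m_l}$. Divide by $\sqrt{m_l}$ and sum over $l$. It remains to choose a point of $[\eta/3,\eta/2]$ where this sum is at most its average.
\end{proof}

\subsection{Proof of Theorem~\ref{Sandwich}}
Take $t_0$ as in Lemma~\ref{LemInit}, and $Z^\pm(t_0)$ independent of $Y$. The reactions of $Z^\pm$ are driven by the Poisson processes of~\eqref{SDE}, and the additional transitions by independent ones. Let $(U,V)$ be either $(Y,Z^+)$ or $(Z^-,Y)$, and let $Z$ be the process $Z^\pm$ of this pair. Set $D_j=(U_j-V_j)^+$. Three kinds of transitions change $U-V$.
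\begin{enumerate}
\item[(i)] A reaction $j\to l$ occurs for $U$ only, at rate $\kappa_{jl}(g_j(U_j)-g_j(V_j))^+$. Then $D_j$ decreases by $1$, and $D_l$ increases by at most $1$.
\item[(ii)] A reaction $j\to l$ occurs for $V$ only, at rate $\kappa_{jl}(g_j(V_j)-g_j(U_j))^+$. This requires $V_j>U_j$, so no coordinate of $D$ increases.
\item[(iii)] An additional transition occurs. It increases a coordinate of $V-U$.
\end{enumerate}
Consequently $D^{(l)}=\sum_{j\preceq l}D_j$ is nonincreasing for each $l$, and the state $D=0$ is absorbing. It suffices to show that $\P(D(\eta)\ne0)$ is small.

\medskip\noindent{\sc Step 1: the slow species remain ordered.}
Let $\sigma$ be the first time $t\ge t_0$ at which $V_l\le U_l$ for some $l\in\cS$. For fast $j\preceq l$, we have $\E Z_j(t_0)\le\sqrt{\zeta_j(t_0)}\le C\sqrt{z_l(t_0)}$. For $l\in\cS$, $Z_l(t_0)$ is Poisson with mean $\zeta_l(t_0)\le2z_l(t_0)$. By Lemma~\ref{LemInit}, there is therefore a constant $K_1$, independent of $K$, with the following property for large $K$. With probability at least $1-\eps/8$, at time $t_0$ and for all $l\in\cS$,
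\begin{equation}\label{Gap}
V_l-U_l\ge\bigl(K\psi\sqrt{b_l}-K_1\bigr)\sqrt{z_l}>0,\qquad D^{(l)}\le K_1\sqrt{z_l} .
\end{equation}
On this event, consider, up to time $\sigma$,
\[
\Psi_l(t)=V_l(t)-U_l(t)+D^{(l)}(t_0)-D^{(l)}(t)\ge V_l(t)-U_l(t).
\]
A transition (i) into $l$ decreases both $V_l-U_l$ and $D^{(l)}$ by $1$, so it does not change $\Psi_l$. Hence $\Psi_l$ decreases only at transitions (ii) out of $l$. It then decreases by at most $1$, and the rate is $\kappa_l^+(V_l-U_l)\le\kappa_l^+\Psi_l$.

It follows that $\Psi_l$ dominates a pure death process with individual rate $\kappa_l^+$, started from $V_l(t_0)-U_l(t_0)$. With probability tending to $1$, this process keeps a fraction $e^{-\kappa_l^+\eta}/2$ of its initial size until time $\eta$. By~\eqref{Gap}, this exceeds $D^{(l)}(t_0)$ if $K$ is large. But $\Psi_l(\sigma)\le D^{(l)}(t_0)$ for some $l$ when $\sigma<\infty$. We can thus fix $K$ so that $\P(\sigma\le\eta)\le\eps/4$ for large $N$.

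\medskip\noindent{\sc Step 2: the fast species become ordered.}
Let $d_j$ be the mean exit time from $\cF$ of the routing chain started at $j$, and let $\Delta=\sum_{j\in\cF}d_jD_j$. Before $\sigma$, we have $D_\cS=0$. By (i)--(iii) and~\eqref{Convex}, the drift of $\Delta$ is then at most
\begin{equation}\label{Drift}
-\sum_{j\in\cF}\bigl(g_j(U_j)-g_j(V_j)\bigr)^+\le-\sum_{j\in\cF}D_j\max(D_j,Z_j)^{k_j-1},
\end{equation}
because $U_j\ge\max(D_j,Z_j)$ when $D_j>0$. For $m\ge2$, the function
\[
\varphi(v)=\int_0^v\frac{\diff s}{(1+s)(m+s)}
\]
is increasing, concave and bounded by $\log m/(m-1)$. By concavity, the drift of $\varphi(\Delta)$ is at most $\varphi'(\Delta)$ times the right-hand side of~\eqref{Drift}. If $\min_\cF Z_j\ge m$, this right-hand side is at most $-\Delta(\Delta+m)/C$. If also $\Delta>0$, the drift of $\varphi(\Delta)$ is therefore at most $-1/C$, with $C$ independent of $m$. Dynkin's formula gives
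\[
\frac\eta2\,\P(\sigma>\eta,\ \Delta(\eta)>0)\le\frac{C\log m}{m-1}+\int_{t_0}^\eta\P\Bigl(\min_{j\in\cF}Z_j(t)<m\Bigr)\diff t .
\]
For fixed $m$, the integral tends to $0$ uniformly in the initial state, since $\zeta_j\ge N/C$. Taking $m$ and then $N$ large, we get $\P(D(\eta)\ne0)\le\eps/2$ for each of the two pairs. \qed

\section{Extremes of the Product-Form Processes}\label{SecExt}

In this section $Z$ is one of $Z^\pm$ and $N$ is large. The number $K$ is fixed, and constants may depend on it. We set
\[
\tX_j=a_j+k_jZ_j,\qquad \tc_j=\zeta_j^{1/k_j},\qquad H_j(t)=H\bigl(\tX_j(t)\,\big|\,\tc_j(t)\bigr).
\]
The species $i$ is fixed, and we write $k$, $z$, $c$, $\tc$, $\gamma$ for $k_i$, $z_i$, $c_i$, $\tc_i$, $\gamma_i$.

\subsection{A Lower Bound}
\begin{lemma}\label{LemVar}
If $V$ is bounded and measurable on $[t_1,t_2]\times\N$, with $t_1\ge\eta$, then
\[
\Var\int_{t_1}^{t_2}V(t,Z_i(t))\diff t\le C\int_{t_1}^{t_2}\frac{\Var V(t,Z_i(t))}{\gamma(t)}\diff t .
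\]
\end{lemma}
\begin{proof}
We may assume that $\E V(t,Z_i(t))=0$. Let $v$ be the left-hand side, and set
\[
w_s(y)=\E\Bigl[\int_s^{t_2}V(t,Z_i(t))\diff t\,\Big|\,Z(s)=y\Bigr].
\]
The bounded martingale $\int_{t_1}^sV\diff t+w_s(Z(s))$ ends at $\int_{t_1}^{t_2}V\diff t$. The expected sum of its squared jumps is thus at most $v$. Keeping only the reactions and using Lemma~\ref{LemOne}(a), we get
\[
\int_{t_1}^{t_2}\mathcal D_s\diff s\le v,\qquad\text{where}\quad
\mathcal D_s=\sum_{j,l\in I}\zeta_j\kappa_{jl}\,\mu_s\bigl((\nabla_lw_s-\nabla_jw_s)^2\bigr).
\]
Write $\nabla_iw_s$ as a telescoping sum along a simple path from $i$ to $0$. On this path, $\zeta_j\ge z/C$ for $j\ne0$, by Lemma~\ref{LemFlow}. Hence $z\,\mu_s((\nabla_iw_s)^2)\le C\mathcal D_s$. Conditioning on the other coordinates and using Lemma~\ref{LemOne}(b) and (c), we obtain
\[
\mu_s(Vw_s)^2\le\mu_s(V^2)\,\tc\,\mu_s\bigl((\nabla_iw_s)^2\bigr)\le C\mu_s(V^2)\mathcal D_s/\gamma .
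\]
By the Markov property, $v=2\int\mu_s(Vw_s)\diff s$. Therefore $v\le C(v\int\mu_s(V^2)/\gamma\diff s)^{1/2}$, which proves the lemma.
\end{proof}

\begin{proposition}\label{PropLow}
For $0<\alpha<1$ and $\lambda\ge0$, with probability at least $1-C_\alpha e^{\lambda/\alpha}/\Theta_N$, there is $t\in[\eta,T_N]$ such that $\tX_i(t)\ge\tc(t)$ and $H_i(t)\ge\lambda$.
\end{proposition}
\begin{proof}
Let $E_t$ be this event at time $t$, and let $V=\gamma(t)\mathbf 1_{E_t}/\P(E_t)$. The integral of $V$ over $[\eta,T_N]$ has mean $\Theta_N$. By Lemmas~\ref{LemVar} and~\ref{LemTail}(d), its variance is at most $C_\alpha\Theta_Ne^{\lambda/\alpha}$. Chebyshev's inequality bounds the probability that it vanishes.
\end{proof}

\subsection{Elimination of the Faster Species}
We start with a rough estimate.

\begin{lemma}\label{LemRough}
For $0<\alpha<1$, $j\in I^*$, $s\ge t_0$ and $\lambda\ge0$,
\[
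\P\Bigl(\sup_{[s,s+1]}H_j\ge\lambda\Bigr)\le C_\alpha z_j(s)e^{-\alpha\lambda}.
\]
\end{lemma}
\begin{proof}
Write $e^{\alpha H_j(t)}=f(t,Z_j(t))$. By Lemma~\ref{LemTail}(b), these variables are bounded in $L^q$ for some $q>1$. Their supremum over $[s,s+1]$ is at most the initial value, plus the integral of $|\partial_tf|$, plus the sum of the values taken just after the jumps of $Z_j$. By Markov's inequality, it is enough to bound the expectation of each term by $Cz_j(s)$. Note that $z_j(t)\le Cz_j(s)$ on this interval.

First, $|\partial_tf|\le C|\tX_j-\tc_j|f$, and H\"older's inequality applies. Next, the rate of upward jumps is bounded by a variable independent of $Z_j(t)$ with mean at most $Cz_j$, and
\[
\E f(t,Z_j+1)=\E[g_j(Z_j)f(t,Z_j)]/\zeta_j\le C .
\]
Finally, the rate of downward jumps is at most $Cg_j(Z_j)$, and $\E[g_j(Z_j)f(t,Z_j-1)]=\zeta_j\E f(t,Z_j)\le Cz_j$.
\end{proof}

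A time $t$ is called \emph{regular} if $H_j(t)\le(\log z(t))^3$ for all $j\preceq i$. By Lemmas~\ref{LemFlow} and~\ref{LemRough},
\begin{equation}\label{Reg}
\P\bigl(\text{some }t\in[s,s+1]\text{ is not regular}\bigr)\le\exp\bigl(-(\log z(s))^3/4\bigr).
\end{equation}
With the vector $p$ used to define $\overline\kappa_i$, set
\[
\xi^0(t)=\frac{\tX_i(t)-\tc(t)}{\sqrt{\tc(t)}},\qquad
\xi(t)=\frac{k}{\sqrt{\tc(t)}}\sum_{j\in I^*}p_j\bigl(Z_j(t)-\E Z_j(t)\bigr).
\]
For a smooth function $f$, let $\cA f(t)$ be the drift of $f(\xi(t))$, that is, the density of its compensator. The next lemma compares $\xi$ with an Ornstein--Uhlenbeck process of rate $\gamma$.

\begin{lemma}\label{LemOU}
There is $\delta>0$ such that the jumps of $\xi$ are at most $z^{-\delta}$ in absolute value and, at regular times,
\begin{gather}
|\xi-\xi^0|\le z^{-\delta},\qquad |H_i-\xi^2/2|\le z^{-\delta},\label{Close}\\
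\cA f=\gamma\bigl(f''(\xi)+(\Xi-\xi)f'(\xi)\bigr)+O\bigl(\gamma\,\varrho\,(1+|\xi|)\|f\|_\xi\bigr).\label{Gen}
\end{gather}
Here $\varrho=z^{-\delta}+\ind{k=1}\psi$, and $\|f\|_\xi$ is the maximum of $|f'|$, $|f''|$ and $|f'''|$ on $[\xi-z^{-\delta},\xi+z^{-\delta}]$. The variable $\Xi(t)$ is independent of $Z_i(t)$, and $\E|\Xi(t)|\le C$.
\end{lemma}
\begin{proof}
The jumps of $\xi$ are at most $k/\sqrt{\tc}$. Let $L=\log z$. At a regular time, \eqref{Dev} and Lemma~\ref{LemFlow} give, for $j\preceq i$,
\begin{equation}\label{RegB}
|\tX_j-\tc_j|\le Cz^{1/(2k_j)}L^3,\qquad |g_j(Z_j)-\zeta_j|\le Cz^{1-1/(2k_j)}L^3 .
\end{equation}
Also $g_j(Z_j)\le C(\zeta_j+L^{3k_j})$, so the additional transitions of $Z_j$ have rate $O(\psi\sqrt z)$. If $j\ne i$ and $p_j>0$, then $j\preceq i$ and $k_j>k$. Together with Lemma~\ref{LemTail}(a) and a Taylor expansion of $H$, this proves~\eqref{Close}.

\emph{Drift.} The drift of $\sum_jp_j(Z_j-\E Z_j)$ is that of $\sum_jp_jZ_j$ minus its expectation. It is thus equal to
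\[
\sum_{j\in I^*}(Rp)_j\bigl(g_j(Z_j)-\zeta_j\bigr)+O(\psi\sqrt z).
\]
The term $j=i$ is $-\overline\kappa_ik\,\tc^{\,k-1/2}(\xi^0+O(L^6/\sqrt{\tc}))$. After multiplication by $k/\sqrt{\tc}$, it becomes $-\gamma(\xi+O(z^{-\delta}))$. The other terms, multiplied by $k/(\gamma\sqrt{\tc})$, define $\Xi$. They vanish unless $j\preceq i$ and $k_j\le k$. Hence, by Lemma~\ref{LemTail}(a),
\[
\E|\Xi|\le Cz^{1-1/(2k)}/(\gamma\sqrt{\tc})\le C .
\]
Independence follows from the product form. The term $O(\psi\sqrt z)$ contributes $O(\psi\sqrt\gamma)$, and the time derivative of $\tc$ contributes $O(\psi|\xi|)$. If $k\ge2$, then $\gamma\ge\sqrt z/C$. In all cases, the drift of $\xi$ is $\gamma(\Xi-\xi)+O(\gamma\varrho(1+|\xi|))$.

\emph{Bracket.} By~\eqref{RegB}, the density of the bracket of $\xi$ is $k^2/\tc$ times
\[
\sum_{j,l\in I}\zeta_j\kappa_{jl}(p_l-p_j)^2+O(z^{1-\delta})=\sum_jp_j^2\Phi_j(\zeta)-2\sum_j\zeta_jp_j(Rp)_j+O(z^{1-\delta}).
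\]
In the last sum, only the term $j=i$ is nonzero, and it contributes $2\overline\kappa_i\zeta_i$. We have $\Phi_j(\zeta)=O(\sqrt z)$ for fast $j\preceq i$, and $\Phi_i(\zeta)=O(\psi z)$ if $i$ is slow. The density is therefore $2\gamma(1+O(\varrho))$. Taylor's formula gives~\eqref{Gen}.
\end{proof}

\subsection{An Upper Bound}
Fix a smooth nondecreasing function $\omega$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{proposition}\label{PropUp}
For $0<\alpha<1$ and $\lambda\ge0$,
\[
\P\Bigl(\sup_{[\eta,T_N]}H_i\ge\lambda\Bigr)\le C_\alpha\Theta_Ne^{-\alpha\lambda}.
\]
\end{proposition}
\begin{proof}
Since $\log\gamma$ is Lipschitz and $T_N\ge2\eta$, it suffices to prove the bound $C_\alpha\gamma(s)e^{-\alpha\lambda}$ on each interval $[s,s+1]$. If $\lambda\ge(\log z(s))^2$, then $z(s)\le e^{\sqrt\lambda}$, and Lemma~\ref{LemRough} with a larger $\alpha$ gives the result.

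We may thus assume $3\le\lambda<(\log z(s))^2$. The probability~\eqref{Reg} is then at most $e^{-\lambda}$. Let $u=\sqrt{2\lambda-2}$ and $f(v)=\omega(u(|v|-u)+1)$. This function is $0$ for $|v|\le u-1/u$ and $1$ for $|v|\ge u$. At regular times, Lemma~\ref{LemOU} gives
\[
f(\xi)\le\ind{H_i\ge\lambda-3},\qquad |\cA f|\le C\gamma u^4(1+|\Xi|)\ind{H_i\ge\lambda-3}.
\]
Stop at the first time of $[s,s+1]$ which is not regular or at which $|\xi|\ge u$. If the whole interval is regular and $\sup H_i\ge\lambda$, then $f(\xi)=1$ at this stopping time. By Dynkin's formula, the independence of $\Xi$ and $Z_i$, and Lemma~\ref{LemTail}(b), this event has probability at most $C\gamma(s)u^4e^{-\lambda}$.
\end{proof}

\subsection{The Hitting Time of a High Level}
\begin{proposition}\label{PropHit}
Assume the hypotheses of Theorem~\ref{Main}(b), and take $\theta>0$. Let $t_1=\eta$ if $k\ge2$, and $t_1=\sqrt{T_N}$ if $k=1$. Let $u=u_N>0$ satisfy
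\[
u^2/2=\log\Theta_N+\tfrac12\log\log\Theta_N+y+o(1).
\]
For a nonempty set $E\subset\{-1,1\}$, let $\sigma$ be the first time $t\ge t_1$ at which $\epsilon\xi(t)\ge u$ for some $\epsilon\in E$. Then
\[
\lim_{N\to\infty}\P(\sigma>T_N)=\exp\bigl(-|E|e^{-y}/\sqrt\pi\bigr).
\]
\end{proposition}
\begin{proof}
Let $\phi$ be the standard Gaussian density, and set
\[
\Lambda(t)=|E|\,u\phi(u)\int_{t_1}^t\gamma(s)\diff s .
\]
Then $\Lambda(T_N)\to|E|e^{-y}/\sqrt\pi$, and $\Theta_N\phi(u)=O(1/u)$. We have $u^2=O(\log N)$, and $u^2\sim2\log T_N$ if $k=1$. Hence $\varrho\le u^{-10}$ on $[t_1,T_N]$. By~\eqref{Reg}, this whole interval is regular with probability tending to $1$.

\emph{A test function.} Let $q=3\log u$ and
\[
\chi(v)=\int_{-\infty}^ve^s\omega(s+q)\diff s,\qquad f(v)=\sum_{\epsilon\in E}\chi(u(\epsilon v-u)).
\]
Then $\chi(0)\to1$ and $(\chi''-\chi')(v)=e^v\omega'(v+q)\ge0$. The first three derivatives of $\chi$ are $O(e^v\ind{v\ge-q})$. For a single term of $f$, with $v=u(\epsilon\xi-u)$,
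\[
f''(\xi)-\xi f'(\xi)=u^2(\chi''-\chi')(v)-v\chi'(v).
\]
Put $v_\epsilon=u(\epsilon\xi^0-u)$, which is a function of $t$ and $Z_i(t)$. At regular times before $\sigma$, Lemma~\ref{LemOU} gives $|\cA f-V|\le W$, where
\begin{align*}
V&=\gamma u^2\sum_{\epsilon\in E}e^{v_\epsilon}\omega'(v_\epsilon+q),\\
W&=C\gamma u(1+|\Xi|)\sum_{\epsilon\in E}e^{v_\epsilon}\ind{-q-1\le v_\epsilon\le1}.
\end{align*}

\emph{Moments.} The variable $v_\epsilon$ lives on a lattice of mesh $uk/\sqrt{\tc}\to0$. By Lemma~\ref{LemTail}(c), the mass of a point $v\in[-q-1,1]$ is equivalent to the mesh times $\phi(u)e^{-v}/u$, uniformly in $v$ and $t$. Since $\int\omega'=1$, we obtain
\[
\E V\sim|E|\gamma u\phi(u),\qquad \E V^2\le C\gamma^2u^3e^{-q}\phi(u)=C\gamma^2\phi(u),\qquad \E W\le C\gamma q\phi(u).
\]
Hence $\E\int_{t_1}^{T_N}W\diff t=O(q/u)\to0$. By Lemma~\ref{LemVar}, $A(t)=\int_{t_1}^tV\diff s$ has variance $O(1/u)$, and its mean is $\Lambda(t)+o(1)$. Both $A$ and $\Lambda$ are nondecreasing, and $\Lambda$ is continuous and bounded. Using a finite grid on which $\Lambda$ has small increments, we get
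\[
\E\sup_{[t_1,T_N]}|A-\Lambda|\longrightarrow0 .
\]

\emph{Conclusion.} Apply Dynkin's formula to $f(\xi)$ between $t_1$ and $t\wedge\sigma$. We also stop at the first time which is not regular, and we stop at once if $|\xi(t_1)|\ge u/2$. These two events have probability $o(1)$. The increment of $f(\xi)$ is between $0$ and $2$. Outside these events, it is $1+o(1)$ when $\sigma\le t$, because the jumps of $\xi$ are at most $z^{-\delta}$. When $\sigma>t$, it vanishes unless $|\xi(t)|\ge u/2$, which has probability $o(1)$. Therefore, uniformly for $t\in[t_1,T_N]$,
\[
\P(\sigma\le t)=\E\Lambda(t\wedge\sigma)+o(1)=\int_{t_1}^t\P(\sigma>s)\diff\Lambda(s)+o(1).
\]
Gronwall's inequality gives $\P(\sigma>T_N)=e^{-\Lambda(T_N)}+o(1)$.
\end{proof}

\section{The Limit Theorems for the Network}\label{SecGen}

\subsection{Proof of Theorem~\ref{Main}}
Fix $\eps>0$. By Theorem~\ref{Sandwich}, we have $\tX_i^-\le X_i\le\tX_i^+$ on $[\eta,\infty)$, outside an event of probability at most $\eps$. For either sign, $|\tc-c|\le C\psi c/\sqrt z$. The identity
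\[
H(x|c)-H(x|\tc)=(x-\tc)\log(\tc/c)+H(\tc|c)
\]
and~\eqref{Dev} give
\begin{equation}\label{Shift}
\bigl|H(\tX_i|c)-H_i\bigr|\le C\psi\sqrt{c/z}\,\bigl(1+\sqrt{H_i}\bigr)+CH_i/\sqrt z .
\end{equation}
Recall that $c\le z$ and $z\ge N/C$.

(a) By convexity, $H(X_i|c)\le\max_\pm H(\tX_i^\pm|c)$. Proposition~\ref{PropUp} and~\eqref{Shift} give the tightness when $(\Theta_N)$ is bounded. When $\Theta_N\to\infty$, they give $H_N^*\le(1+\eps)\log\Theta_N$ with probability at least $1-\eps-o(1)$.

For the lower bound, apply Proposition~\ref{PropLow} to $Z^-$, with $\lambda=(1-\eps)\log\Theta_N$ and $\alpha>1-\eps$. At the time it provides, $\tX_i^-\ge c$, because $H(c|\tc)\le C$. Hence $H(X_i|c)\ge H(\tX_i^-|c)\ge(1-o(1))\lambda$ by~\eqref{Shift}. Since $\eps$ is arbitrary, (a) is proved.

(b) Take $\theta>0$, and let $\lambda=\log\Theta_N+\frac12\log\log\Theta_N+y$. If $k=1$, then by (a) the supremum over $[\eta,\sqrt{T_N}]$ is equivalent to $\lambda/2$. In all cases we can thus restrict to the interval $[t_1,T_N]$ of Proposition~\ref{PropHit}.

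For a process $P$ and $\epsilon=\pm1$, let $\mathcal E_\epsilon(P)$ be the event that $\epsilon(P-c)>0$ and $H(P|c)>\lambda$ at some time of this interval. On this interval, the right-hand side of~\eqref{Shift} is $o(1)$ when $H_i\le2\lambda$, and it is $o(H_i)$ otherwise. By~\eqref{Close}, up to an event of probability $o(1)$, $\mathcal E_\epsilon(\tX_i^\pm)$ lies between two events of the form $\{\sup\epsilon\xi\ge u\}$ with $u^2/2=\lambda+o(1)$. Proposition~\ref{PropHit} then gives two facts:
\begin{itemize}
\item $\P(\mathcal E_\epsilon(\tX_i^+))$ and $\P(\mathcal E_\epsilon(\tX_i^-))$ have the same limit;
\item $\P(\mathcal E_1(\tX_i^+)\cup\mathcal E_{-1}(\tX_i^+))\to1-\exp(-2e^{-y}/\sqrt\pi)$.
\end{itemize}
When the three processes are ordered, the events $\mathcal E_\epsilon(\tX_i^-)$, $\mathcal E_\epsilon(X_i)$ and $\mathcal E_\epsilon(\tX_i^+)$ are nested. By the first fact, the symmetric difference of the last two has probability at most $2\eps+o(1)$. The second fact concludes the proof. \qed

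\subsection{Proof of Corollary~\ref{Cor}}
For $t\ge\eta$, $c_i(t)/N^{1/k_i}$ stays in a compact subset of $(0,\infty)$. Hence $\log\Theta_N=\log T_N+(1-1/k_i)\log N+O(1)$. By homogeneity,
\[
\frac{H_N^*}{N^{1/k_i}}=\sup_{\eta\le t\le T_N}H\left(\frac{X_i(t)}{N^{1/k_i}}\,\middle|\,\frac{c_i(t)}{N^{1/k_i}}\right).
\]
Theorem~\ref{Main}(a), applied along subsequences, gives (a). It also gives (b), since $H(x|c)\sim(x-c)^2/(2c)$ as $x/c\to1$.

For (c), note that $\E\|Y(t)\|=O(N)$ for $t\le1$. By~\eqref{Occ} with $A=\cF$, the expected number of reactions in $[0,\eta]$ is at most $C\eta N+o(N)$, with $C$ independent of $\eta\le1$. It remains to use (a) and to let $\eta$ tend to $0$. \qed

\subsection{Proof of Theorem~\ref{CLT}}
By~\eqref{Occ} with $A=I^*$, we have $\E\int_0^T\sum_jg_j(Y_j)\diff s=O(N)$. For $j\in\cF$, the relation $(Rh)_j=0$ gives
\[
(R\Sigma)_j=-\sum_l\kappa_{jl}(h_l-h_j)^\top(h_l-h_j),
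\]
while $\Sigma_j=0$ for $j\notin\cF$. By~\eqref{Mart} with $f=\Sigma$,
\[
\langle M\rangle(t)+\sum_{j\in\cF}(Y_j(t)-Y_j(0))\Sigma_j-\int_0^t\Bigl(N\Gamma_0+\sum_{j\in\cS}Y_j(s)\Gamma_j\Bigr)\diff s
\]
is a martingale with variance $O(N)$. By Corollary~\ref{Cor}(a) and the bound $\E\|Y(s)\|=O(N)$, $\langle M\rangle(t)/N$ converges in probability to~\eqref{Covar} for each $t>0$.

We use the martingale central limit theorem~\cite[Chapter~VIII]{JS} in the following form. Consider martingales started at $0$, whose jumps tend uniformly to $0$ and whose brackets converge in probability, at each time, to a deterministic function. Their finite-dimensional distributions converge to those of the centered Gaussian process with independent increments and this covariance. The convergence is functional if the function is continuous. Apply this to $M/\sqrt N$ and to its increments after a time $\eta'>0$. We obtain that $M/\sqrt N$ converges to $G$ on $[\eta',T]$.

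By Corollary~\ref{Cor}(a), $B/\sqrt N$ converges to $B_\infty$ uniformly on $[\eta',T]$. Finally, $g_j(m)\ge m^2$ for $j\in\cF$, so the Cauchy--Schwarz inequality gives $\E\int_0^{\eta'}\|M-B\|\diff s=O(\sqrt{\eta'N})$. We conclude by letting $N\to\infty$ and then $\eta'\to0$ in~\eqref{Duhamel}. \qed

\subsection{The Length of the Initial Layer}
\begin{proposition}\label{PropShort}
Assume that $\cF\ne\emptyset$ and that each $x_j^N/N^{1/k_j}$ has a positive limit. Let $k_*=\min_{j\in\cF}k_j$. There is a constant $C_0$ such that Theorem~\ref{Sandwich}, and Theorem~\ref{Main} for $T_N\ge1$, hold with $\eta$ replaced by $\eta_N=C_0N^{1/k_*-1}\log N$.
\end{proposition}
\begin{proof}
Now $z_\cS(0)$ has all its coordinates of order $N$. Hence each $z_j(t)$ is of order $N$ on $\R_+$, and Lemma~\ref{LemFlow} holds for all $t\ge0$. Lemma~\ref{LemInit} holds with $t_0=0$. The construction of $Z^\pm$ and the estimates of Section~\ref{SecExt} are then valid from time $0$, and Step~1 of the proof of Theorem~\ref{Sandwich} applies on $[0,1]$.

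In Step~2, we stop at $\sigma$ or as soon as $Z_j<\tc_j/(2k_j)$ for some $j\in\cF$. By Lemma~\ref{LemRough}, the second event occurs in $[0,1]$ with probability $o(1)$. Before this stopping time, \eqref{Drift} bounds the drift of $\Delta$ by $-N^{1-1/k_*}\Delta/C$. Since $\E\Delta(0)=O(\sqrt N)$ and positive values of $\Delta$ are bounded below,
\[
\P(\sigma>1,\ \Delta(\eta_N)>0)\le C\sqrt N\exp\bigl(-N^{1-1/k_*}\eta_N/C\bigr)+o(1).
\]
This tends to $0$ if $C_0$ is large. The proof of Theorem~\ref{Main} is unchanged.
\end{proof}
The time $\eta_N$ is optimal up to the logarithmic factor. Indeed, for $n=1$, the scaled process follows a nontrivial differential equation on the timescale $N^{1/k_*-1}$, see~\cite[Section~3]{LR}.

\end{document}
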